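\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{Gravitational Collapse with Torsion and Arbitrary Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider collapse of a homogeneous, anisotropic spin fluid in the Einstein--Cartan theory, with fermions produced at a rate $\Psi(H)$ that depends on the mean Hubble parameter.
We prove that singularities are avoided in the future of all nontilted Bianchi universes, for every initial shear, if and only if $\int^\infty\Psi(H)H^{-3}dH$ diverges.
The rate $\beta H^4$ satisfies this condition for every $\beta>0$.
The density and shear then remain bounded for all future time, and with a positive cosmological constant the spacetime is future geodesically complete.
Almost every closed Mixmaster universe containing at least one fermion has finitely many bounces, after which it expands exponentially and loses its shear.
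In the Kantowski--Sachs interior of a sufficiently massive black hole, both the volume and the areal radius bounce.
If the areal radius contracts below an explicit length, however, no production rate of this form prevents a singularity.
\end{abstract}
\maketitle

\section{Torsion and shear in black holes}
In the Einstein--Cartan (EC) theory of gravity, the affine connection has torsion, which the field equations tie algebraically to the spin of matter \cite{Kibble,Sciama,RMP}.
Eliminating the torsion leaves the equations of general relativity with a source corrected by terms quadratic in spin.
These terms survive averaging over unpolarized fermions, and a spin fluid gravitates as an ideal fluid with \cite{HHK,NP}
\begin{equation}
\tilde{\epsilon}=\epsilon-\alpha n^2,\quad \tilde{p}=p-\alpha n^2.
\label{eff}
\end{equation}
Here $\epsilon$ and $p$ are the thermodynamic energy density and pressure, $n$ is the fermion number density, $\alpha=\kappa\hbar^2/32$, $\kappa=8\pi G$, and $c=1$.

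Kopczy\'{n}ski \cite{Kop1} and Trautman \cite{Tra} showed that the spin term can stop the contraction of a universe.
Shear has the opposite effect, and in a flat universe it scales with the volume exactly as the spin term does.
Accordingly, the nonsingular anisotropic solutions of Kopczy\'{n}ski \cite{Kop2}, Tafel \cite{Taf}, and Kuchowicz \cite{Kuch} are those in which spin outweighs shear.
Brechet, Hobson, and Lasenby \cite{BHL} gave a dynamical analysis of such fluids with a conserved particle number.

Pop{\l}awski \cite{ApJ,JETP,Chapter,Talk} proposed that quantum particle production \cite{Parker,ZS} removes this restriction, so that the matter in a black hole bounces and becomes a new universe.
He solved the collapse of an isotropic sphere, and argued that a production rate $\beta H^4$, where $H$ is the Hubble parameter, makes $n^2$ grow faster than the shear term.
He also derived the equations for the Kantowski--Sachs interior of a black hole, suggested that $\beta$ may have to exceed a lower limit, and pointed to the Bianchi type IX as the proper setting for the new universe \cite{KSP}.
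These arguments compare rates of growth and do not follow the anisotropic solutions to a bounce.
Oscillating universes of type IX have been studied with other sources: Barrow and Ganguly \cite{BG} found numerically, using a ghost field and injected entropy, that a cosmological constant ends the oscillations, and Ganguly and Bruni \cite{GB} used a nonlinear equation of state with anisotropic stress.

In this article, we determine when torsion and particle production overcome shear in homogeneous spacetimes.
The conclusions are printed in italics after their proofs.
Statements (A) and (B) give a necessary and sufficient condition on the production rate, valid for all Bianchi types and all initial data.
They show that no lower limit on $\beta$ is needed, and that faster growth of $n^2$ is not by itself enough.
Statement (C) gives geodesic completeness for types I--VIII.
Statements (D) and (E) concern the interior of a spherical black hole.
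Statements (F) and (G) show that the oscillations of a closed universe end, and that the known limit on $\beta$ for finite inflation is unaffected by shear.

\section{Spin fluid with particle production}
We adopt the matter model of \cite{ApJ,Chapter,KSP}.
The fluid is ultrarelativistic and in kinetic equilibrium, with $\epsilon=3p=h_\star T^4$ and $n=h_{n\textrm{f}}T^3$ at temperature $T$.
Thus $\epsilon=An^{4/3}$, where $A=h_\star/h_{n\textrm{f}}^{4/3}$.
We measure number densities in the unit $n_\textrm{c}=(A/\alpha)^{3/2}$, energy densities in the unit $\alpha n_\textrm{c}^2$, and times and lengths in the unit $t_\textrm{c}=(\kappa\alpha n_\textrm{c}^2)^{-1/2}$.
The standard-model values used in \cite{Chapter} give $A\approx2.14\hbar$, $t_\textrm{c}\approx0.05$ Planck times, and
\begin{equation}
\nu=n_\textrm{c}t_\textrm{c}^3=\Bigl(\frac{\alpha}{\kappa A^2}\Bigr)^{3/2}\approx5.7\times10^{-4}.
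\end{equation}
In these units, $\kappa$ drops out of the field equations and the effective energy density is
\begin{equation}
\rho(n)=n^{4/3}-n^2.
\end{equation}
A prime will denote the derivative of a function with respect to its argument.
From $\rho'=\frac{4}{3}n^{1/3}-2n$ we obtain
\begin{equation}
\rho\le\frac{4}{27},\qquad -2n\le\rho'\le\frac{1}{2},\qquad \rho'>0\ \mbox{ for } n^{2/3}<\frac{2}{3},\qquad \rho'\le-n\ \mbox{ for } n\ge2.
\label{rho}
\end{equation}

Let a dot denote the derivative with respect to the proper time $t$ of the fluid, and let $3H$ be its expansion scalar.
We write the production rate as $\Psi=H\psi(H)$:
\begin{equation}
\dot{n}+3Hn=H\psi(H).
\label{prod}
\end{equation}
We assume throughout that $\psi$ is odd, continuously differentiable, and strictly increasing.
The rate $\beta H^4$ corresponds to $\psi=bH^3$ with $b=\beta/\nu$.

The Bianchi identity requires $\dot{\rho}+3H(\rho+P)=0$, where $P$ is the total pressure.
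Together with (\ref{prod}), it fixes
\begin{equation}
P=\frac{1}{3}n^{4/3}-n^2-\frac{1}{3}\rho'(n)\psi(H).
\label{press}
\end{equation}
The first two terms are $\tilde{p}$ in (\ref{eff}).
The last term is the creation pressure \cite{Pri,CLW}, with $\tilde{\epsilon}$ in place of $\epsilon$.
It is not an additional assumption.
In \cite{ApJ,Chapter,KSP}, the production law is solved together with the Friedmann constraint (and the trace-free field equations, if there is shear).
Differentiating that constraint gives (\ref{press}) wherever $H\neq0$.

\section{Gravitational collapse of a homogeneous, anisotropic fluid}
We consider a fluid at rest in a synchronous frame with homogeneous spatial sections, that is, a nontilted fluid \cite{EM}:
\begin{equation}
ds^2=dt^2-\gamma_{ab}(t)\omega^a\omega^b.
\end{equation}
For the Bianchi types I--IX, $\omega^a$ are left-invariant one-forms on a simply connected, three-dimensional Lie group.
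We define the mean scale factor by $a^6=\det\gamma_{ab}$, so that $H=\dot{a}/a$.
The expansion tensor is $\Theta^a_b=\frac{1}{2}\gamma^{ac}\dot{\gamma}_{cb}=H\delta^a_b+\sigma^a_b$, and $\sigma^2=\frac{1}{2}\sigma^a_b\sigma^b_a$ is the shear scalar.
We denote the Ricci tensor of the spatial sections by $R^a_b$ and its trace by $R$.
With a cosmological constant $\Lambda\ge0$, the field equations are the momentum constraint and
\begin{eqnarray}
& & 3H^2=\rho+\Lambda+\sigma^2-\frac{1}{2}R, \label{con}\\
& & \dot{\Theta}^a_b+3H\Theta^a_b+R^a_b=\Bigl(\frac{\rho-P}{2}+\Lambda\Bigr)\delta^a_b. \label{evol}
\end{eqnarray}
The constraints are preserved in time because the source is conserved.
By initial data we mean values of $\gamma_{ab}$, $\Theta^a_b$, and $n>0$ at $t=0$ that satisfy the constraints; they carry the subscript 0.

The trace of (\ref{evol}) gives
\begin{equation}
\dot{H}=W-3H^2+\frac{1}{6}\rho'\psi(H),\qquad W=\frac{1}{3}(n^{4/3}-R)+\Lambda.
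\label{H}
\end{equation}
This equation is the basis of our analysis.
Unlike the Raychaudhuri equation, it does not contain the shear.
Torsion enters it only through $\rho'$, which is negative at high densities.
During contraction, we put $h=-H>0$, and (\ref{prod}) and (\ref{H}) become
\begin{equation}
\dot{n}=3hn+h\psi(h),\qquad \dot{h}=3h^2-W+\frac{1}{6}\rho'\psi(h).
\label{h}
\end{equation}

The comoving fermion number $N=na^3$ never decreases, because $\dot{N}=a^3H\psi(H)$.
Therefore,
\begin{equation}
a^3\ge N_0/n.
\label{vol}
\end{equation}
If $n$, $H$, and $\sigma$ are bounded on a finite interval of time, then so are $\gamma_{ab}$ and its inverse, and (\ref{vol}) keeps $n$ away from zero.
The solution of the ordinary differential equations (\ref{prod}) and (\ref{evol}) then continues beyond that interval.

For types I--VIII, $R\le0$ \cite{Milnor,Wald}.
For type IX, we normalize $\omega^a$ so that $\gamma_{ab}=\delta_{ab}$ gives the unit 3-sphere.
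The metric can be taken as $\gamma_{ab}=\textrm{diag}(a_1^2,a_2^2,a_3^2)$ at all times \cite{EM}, and $a_1=a_2=a_3$ gives the geometry of the collapsing sphere in \cite{Chapter}.
The scalar curvature is
\begin{equation}
R=\frac{2[4a_2^2a_3^2-(a_1^2-a_2^2-a_3^2)^2]}{a_1^2a_2^2a_3^2}.
\end{equation}
This expression is symmetric in the three scale factors and does not exceed $8/a_1^2$.
Putting $k=1$ for type IX and $k=0$ otherwise, we thus have
\begin{equation}
R\le\frac{8k}{a^2},\qquad\mbox{and}\qquad R\le\frac{8}{\max_i a_i^2}\ \mbox{ for type IX}.
\label{R}
\end{equation}

It is convenient to combine the shear and curvature into
\begin{equation}
Z=\sigma^2+\Bigl(\frac{4k}{a^2}-\frac{R}{2}\Bigr)=3H^2-\rho-\Lambda+\frac{4k}{a^2}\ge\sigma^2.
\label{Z}
\end{equation}
Equations (\ref{con}) and (\ref{evol}) give
\begin{equation}
\dot{H}=-\frac{1}{2}(\rho+P)-\sigma^2+\frac{1}{6}R.
\label{H2}
\end{equation}
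Differentiating the second expression in (\ref{Z}) then yields $\dot{Z}=-6H\sigma^2-2H(Z-\sigma^2)$.
Consequently,
\begin{equation}
\dot{Z}\le-2HZ\quad\mbox{for } H\ge0,
\label{decay}
\end{equation}
so that $a^2Z$ does not increase during expansion.

\section{Flat universe with weak production}
\label{weak}
We first examine type I, for which $R=0$ and $\sigma=\Sigma/a^3$ with a constant $\Sigma$.
Without production, $N$ is constant and (\ref{con}) reads
\begin{equation}
3H^2=\frac{N^{4/3}}{a^4}+\frac{\Sigma^2-N^2}{a^6}+\Lambda.
\end{equation}
A contracting universe bounces if $N>\Sigma$ and is singular otherwise, as in \cite{Kop2}.
With production, $N$ increases, but it may converge to a value that is too small.
The relevant function is
\begin{equation}
\Phi(h)=\int_1^h\frac{\psi(s)}{s^2}ds=\int_1^h\frac{\Psi(s)}{s^3}ds.
\end{equation}

Suppose that $\Phi(\infty)$ is finite.
Since $\psi$ increases, $\psi(h)/h\le\Phi(\infty)-\Phi(h)$, which tends to zero as $h\to\infty$.
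As long as $n\le h$, equations (\ref{rho}) and (\ref{h}) give
\begin{equation}
3h^2-E(h)\le\dot{h}\le3h^2+\frac{\psi(h)}{12},\qquad E(h)=\frac{h^{4/3}}{3}+\Lambda+\frac{h\psi(h)}{3}.
\end{equation}
If $h_0$ is sufficiently large, then $2h^2\le\dot{h}\le4h^2$ for $h\ge h_0$.
Moreover, $d(n/h)/dt\le\psi+E/h$, so that
\begin{equation}
\frac{d}{dh}\Bigl(\frac{n}{h}\Bigr)\le\frac{2\psi(h)}{3h^2}+\frac{1}{6h^{5/3}}+\frac{\Lambda}{2h^3}.
\end{equation}
We take $h_0$ so large that the integral of the right-hand side from $h_0$ to infinity is less than $1/2$, and we take $n_0<h_0/2$.
The constraint (\ref{con}) is satisfied by choosing $\sigma_0^2=3h_0^2-\rho(n_0)-\Lambda>0$.
The condition $n<h$ then never fails, and $h$ diverges within a time $1/(2h_0)$.
Since $\int h\,dt\ge\int dh/(4h)=\infty$, the scale factor tends to zero.
By (\ref{vol}), $n$ diverges, and so does the component $\rho+\Lambda$ of the Einstein tensor.
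We conclude:

\medskip\noindent
(A) {\em If $\Phi(\infty)<\infty$, then an open set of initial data of type I reaches a curvature singularity in a finite proper time.}
\medskip

In these solutions, $n^2/\sigma^2=N^2/\Sigma^2$ increases at every instant.
The fact that $n^2$ grows faster than $\sigma^2$ therefore does not imply a bounce.

\section{Nonsingular bounce for arbitrary shear}
\label{main}
We now turn to the main case and assume, in the rest of this article, that
\begin{equation}
\Phi(\infty)=\int_1^\infty\frac{\Psi(h)}{h^3}dh=\infty.
\label{crit}
\end{equation}
The only property of the spatial curvature that we need during contraction is
\begin{equation}
R\le\frac{1}{2}\max(n,n_1)^{4/3}
\label{cond}
\end{equation}
for some constant $n_1\ge2$.
Equations (\ref{vol}) and (\ref{R}) give $R\le8k(n/N_0)^{2/3}$.
Thus (\ref{cond}) holds for every Bianchi type with $n_1=\max(2,64k/N_0)$.

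At an instant when $H=0$, we have $\dot{H}=W$, which is positive if $n\ge n_1$.
By a contraction we mean a maximal interval of time with $H<0$.
It starts either at $t=0$, or at an instant with $H=0$ and $\dot{H}\le0$, when necessarily $n<n_1$.
In both cases, it starts with $h\le|H_0|$ and $n\le\max(n_0,n_1)$.
Since $n$ increases during a contraction, we can divide it into two stages, either of which may be absent.

In the first stage, $n\le n_1$.
Equations (\ref{rho}), (\ref{h}), and (\ref{cond}) give $\dot{h}\le3h^2+n_1^{4/3}/6+\psi(h)/12$.
Whenever $h\ge1$, we have $\dot{n}\ge h\psi(h)\ge h\psi(1)$, and hence
\begin{equation}
\frac{\dot{h}}{h}\le c_1\dot{n},\qquad c_1=\frac{3+n_1^{4/3}/6}{\psi(1)}+\frac{1}{12}.
\end{equation}
The density increases by less than $n_1$ in this stage, so
\begin{equation}
h\le h_1=\max(1,|H_0|)\,e^{c_1n_1}.
\end{equation}

In the second stage, $n\ge n_1$.
Here $W\ge n^{4/3}/6$ and $\rho'\le-n$, which gives
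\begin{equation}
\dot{h}\le3h^2-\frac{1}{6}n^{4/3}-\frac{1}{6}n\psi(h).
\label{high}
\end{equation}
Because $\dot{n}\ge3hn$, the term $3h^2$ cancels in the derivative of the ratio $h/n$:
\begin{equation}
\frac{d}{dt}\Bigl(\frac{h}{n}\Bigr)\le\frac{\dot{h}-3h^2}{n}\le-\frac{1+\psi(h)}{6}.
\end{equation}
This ratio is positive, and it starts from a value not exceeding $h_1/2$.
Integrating over the second stage therefore gives
\begin{equation}
\int[1+\psi(h)]\,dt\le3h_1.
\label{budget}
\end{equation}
In particular, this stage lasts at most $3h_1$.
The inequality (\ref{high}) also gives $d\Phi(h)/dt=\psi(h)\dot{h}/h^2\le3\psi(h)$.
Combining it with (\ref{budget}), we find
\begin{equation}
h\le h_2,\qquad\mbox{where}\quad\Phi(h_2)=\Phi(h_1)+9h_1.
\label{h2}
\end{equation}
The number $h_2$ exists because of (\ref{crit}).
Finally, integrating $\dot{n}\le3h_2n+h_2\psi(h)$ with the help of (\ref{budget}) yields
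\begin{equation}
n\le n_2=[\max(n_0,n_1)+3h_1h_2]\,e^{9h_1h_2}.
\label{n2}
\end{equation}
The bounds (\ref{h2}) and (\ref{n2}) are the same for all contractions of a given solution.
The bound (\ref{n2}) also holds whenever $H=0$, since such an instant with $t>0$ and $n\ge n_1$ is the end of a contraction.

An expansion starts at $t=0$ or at an instant with $H=0$.
By (\ref{vol}) and (\ref{Z}), it starts with $Z\le Z_1=3H_0^2+n_2^2+4k(n_2/N_0)^{2/3}$.
According to (\ref{decay}), this inequality persists throughout the expansion, and (\ref{Z}) gives
\begin{equation}
3H^2+n^2-n^{4/3}\le\Lambda+Z_1.
\end{equation}
Thus $n$ and $H$ are bounded at all times.
Equations (\ref{vol}) and (\ref{Z}) then bound $1/a$, $Z$, $\sigma^2$, and $|R|$, and (\ref{press}) bounds $P$.
The solution can therefore be continued indefinitely, and we have proved:

\medskip\noindent
(B) {\em If (\ref{crit}) holds, then for every Bianchi type, every $\Lambda\ge0$, and all initial data, the solution exists for all $t\ge0$.
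The quantities $n$, $|H|$, $\sigma$, $|R|$, $|P|$, and $1/a$ are bounded on $0\le t<\infty$.
A contraction that reaches the density $n_1$ ends within a further time $3h_1$ in a bounce, at which $H=0$ and $\dot{H}>0$.}
\medskip

Statements (A) and (B) show that (\ref{crit}) is both necessary and sufficient.
For a rate that behaves like $|H|^m$ at large $|H|$, the condition is $m\ge2$.
The rate $\beta H^4$ satisfies it for every $\beta>0$.

The proof also gives a limiting density.
If $n_0\le1$ and $|H_0|\le1$, and if $N_0\ge32$ for type IX, then the bounds on $n$, $H$, $\sigma$, $R$, and $P$ depend only on $\psi$ and $\Lambda$.
They do not depend on the initial ratio $\sigma_0^2/n_0^2$ of the shear term to the torsion term, which may be arbitrarily large.
We have not tried to optimize these bounds.

\section{Expansion after a bounce}
\label{after}
Statement (B) shows that the worldlines of the fluid are complete to the future.
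To treat other causal geodesics, we need the behavior at late times.
Let $q$ be the magnitude of the spatial momentum of a geodesic in the frame of the fluid, and let $e^a$ be its direction.
The geodesic equation gives
\begin{equation}
\frac{\dot{q}}{q}=-H-\sigma_{ab}e^ae^b\le-H+\frac{2\sigma}{\sqrt{3}}.
\label{geo}
\end{equation}
The spatial sections are complete and $\Theta^a_b$ is bounded, so every causal geodesic reaches all values of $t$.
Its affine length is $\int dt/q$ if it is null and $\int dt/(1+q^2)^{1/2}$ if it is timelike.
It is thus complete if $q$ grows at most linearly in $t$.

Below, $C$ denotes positive constants that may depend on the solution.
Since $n$ and $H$ are bounded and $\psi(0)=0$, equation (\ref{H}) gives
\begin{equation}
\dot{H}\ge W-C|H|.
\label{low}
\end{equation}
Suppose that
\begin{equation}
W\ge\lambda>0\quad\mbox{for all } t\ge t_1.
\label{W}
\end{equation}
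If $H\le0$ for all $t\ge t_1$, then $\int|H|dt$ is finite because $a$ is bounded below, and (\ref{low}) gives $H\to\infty$, which is a contradiction.
Therefore, $H$ becomes positive.
By (\ref{low}), it stays positive and $\liminf H\ge\lambda/C$.
The scale factor grows exponentially, and (\ref{decay}) gives
\begin{equation}
\sigma^2\le C/a^2,\qquad |R|\le C/a^2.
\label{iso}
\end{equation}
This is the mechanism of Wald's no-hair theorem \cite{Wald}, obtained here without energy conditions.
The shear is integrable in time, so $q$ is bounded and the spacetime is future geodesically complete.

For types I--VIII, $W\ge n^{4/3}/3+\Lambda>0$.
Hence $H$ has at most one zero, at which it changes from negative to positive.
If $\Lambda>0$, then (\ref{W}) holds.
If $\Lambda=0$ and $a$ were bounded above, then (\ref{vol}) would again give (\ref{W}), and $a$ would grow exponentially.
Thus for $\Lambda=0$ we also have $H>0$ at late times, $a\to\infty$, and (\ref{iso}).

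It remains to estimate $q$ for $\Lambda=0$.
If $n\ge1$, then $\rho\le0$ and $3H^2\le Z$, where $Z\to0$.
At late times, $n\ge1$ therefore implies $dn/d\ln a=\psi(H)-3n\le-2$.
Consequently, $n<1$ and $\rho>0$ after some time $t_2$.
The quantity $z=(Z/3)^{1/2}$ then satisfies $z\le H$, and (\ref{decay}) gives $\dot{z}\le-z^2$ as long as $z>0$.
Thus $z\le1/(t-t_2)$, and (\ref{geo}) gives $\dot{q}/q\le-H+2z\le1/(t-t_2)$.
The momentum grows at most linearly, and we obtain:

\medskip\noindent
(C) {\em For types I--VIII and every $\Lambda\ge0$, an initially contracting universe has exactly one bounce and then expands without limit.
Every solution satisfies (\ref{iso}) at late times and is future complete for timelike and null geodesics.}

\section{Interior of a spherical black hole}
The remaining homogeneous geometry is that of Kantowski and Sachs \cite{KS}, which includes the interior of a Schwarzschild black hole:
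\begin{equation}
ds^2=dt^2-X^2(t)d\chi^2-Y^2(t)(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
In this section, we put $\Lambda=0$.
We have $a^3=XY^2$, $R=2/Y^2$, and $\sigma^2=D^2/3$, where $D=\dot{X}/X-\dot{Y}/Y$.
Equations (\ref{con}), (\ref{H}), (\ref{h}), and (\ref{vol}) remain valid, and the other field equations give \cite{KSP}
\begin{equation}
\frac{\dot{Y}}{Y}=H-\frac{D}{3},\qquad\dot{D}+3HD=\frac{1}{Y^2},\qquad2Y\ddot{Y}+\dot{Y}^2+1=-PY^2.
\label{ks}
\end{equation}
The volume no longer controls $R$, so the condition (\ref{cond}) must be checked.
The quantity $\mu=Y(1+\dot{Y}^2)$ is twice the Misner--Sharp mass \cite{MS}, and (\ref{ks}) gives $\dot{\mu}=-PY^2\dot{Y}$.
In vacuum, $\mu$ is the Schwarzschild radius, so we write $r_g=\mu_0$.

We consider initial data with
\begin{equation}
-1\le H_0<0,\qquad\dot{Y}_0\le0,\qquad Y_0>6,\qquad0<n_0\le n_\ast=3^{-3/2}.
\label{data}
\end{equation}
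They include the contracting part of a large Schwarzschild interior, at low curvature and with an arbitrarily small amount of fluid added.
We follow the solution as long as $H<0$ and $Y>6$.
In this interval, $R<1/18$, so (\ref{cond}) holds with $n_1=2$ and the bounds (\ref{h2}) and (\ref{n2}) apply.
The constraint (\ref{con}) then bounds $D$, giving $|\dot{Y}/Y|\le c_2$.
Here and below, the constants $c_i$ depend only on $\psi$.

While $n\le n_\ast$, equation (\ref{press}) gives $P\ge0$.
Thus $\ddot{Y}\le-1/(2Y)$, $\dot{Y}\le0$, and $\mu$ does not decrease.
This stage cannot last forever, and during it
\begin{equation}
r_g\le\mu\le(1+c_2^2)Y^3.
\label{mass}
\end{equation}
The contraction cannot end in this stage, because at $H=0$ equations (\ref{con}) and (\ref{H}) would give $\dot{H}=(2n^2-n^{4/3}-2\sigma^2)/3<0$.

While $n\ge n_\ast$, we have $W\ge1/54$, and (\ref{h}) gives $\dot{h}\le c_3h-1/54$.
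Since $\int h\,dt\le\frac{1}{3}\ln(n_2/n_\ast)$, this stage lasts at most a time $c_4$.
Together with (\ref{mass}), this gives
\begin{equation}
Y\ge e^{-c_2c_4}\Bigl(\frac{r_g}{1+c_2^2}\Bigr)^{1/3}
\label{Ymin}
\end{equation}
throughout the interval.
If $r_g$ is so large that the right-hand side exceeds 7, then the interval can end only with $H=0$, and there $\dot{H}\ge1/54$.
The volume therefore bounces.

The areal radius $Y$ may still be decreasing at that instant.
In terms of $K=1/Y^2$, which obeys $\dot{K}=-2K(H-D/3)$, the equations for $(n,H,D,K)$ are regular at $K=0$, where they describe a universe of type I.
The states satisfying (\ref{con}) with $H=0$, $n_\ast\le n\le n_2$, and $0\le K\le1/36$ form a compact set.
According to Sec.~\ref{after}, each of these states with $K=0$ evolves to one with $H>0$ and $\rho>0$.
There, (\ref{con}) gives $9H^2>D^2$, so $H-D/3>0$.
By continuous dependence on initial data and compactness, all states in the set with sufficiently small $K$ also reach $H-D/3>0$, within a common time and with a common bound on $H$ and $D$.
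By (\ref{Ymin}), $K$ at the bounce is as small as required if $r_g$ is large.
We conclude:

\medskip\noindent
(D) {\em There are constants $r_\ast$ and $c_5>0$, depending only on $\psi$, with the following property.
For all data (\ref{data}) with $r_g\ge r_\ast$, the volume bounces, and the areal radius passes through a minimum and starts to increase.
Until both have occurred, the density and shear have bounds independent of $r_g$, and $Y\ge c_5r_g^{1/3}$.}
\medskip

The power $r_g^{1/3}$ is the one expected when curvature is limited, as for a Planck star \cite{RV}.

A restriction on the data cannot be avoided.
Suppose that $\dot{Y}_0<0$ and $\delta=1-4Y_0^2/27>0$.
In terms of $v=-\dot{Y}$ and $w=YD$, the constraint (\ref{con}) reads $3v^2-2vw+1=\rho Y^2$.
Such data exist for all $v_0>0$ and $n_0>0$.
As long as $Y\le Y_0$, the bound $\rho\le4/27$ gives
\begin{equation}
2vw\ge3v^2+\delta.
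\label{vw}
\end{equation}
Thus $v$ never vanishes, and $Y$ keeps decreasing.
Also, $w\ge(3\delta)^{1/2}$ and $1/w\le2v/\delta$.
The second equation in (\ref{ks}), with $3H=D-3v/Y$, then gives
\begin{equation}
\frac{d}{dt}\Bigl(\frac{1}{D}\Bigr)=1-\frac{3v}{w}-\frac{1}{w^2}\ge1-Lv,\qquad L=\frac{3+2/\delta}{(3\delta)^{1/2}}.
\end{equation}
Integrating, and using $0<1/D=Y/w\le LY$, we find $t\le1/D+L(Y_0-Y)\le LY_0$.
The solution therefore ends in a finite time.
This part of the argument uses only the isotropy of the pressure and the upper bound on $\rho$.

Suppose that $Y$ had a positive limit at the final time.
Equations (\ref{ks}) give $d(Y^3D)/dt=Y-Y^3D^2\le Y_0$, so $D$ would be bounded.
Then (\ref{vw}) would bound $v$ and hence $H$, the constraint would bound $n$, and the solution could be continued.
Therefore $Y\to0$.
The Kretschmann scalar of this metric is a sum of squares that includes $4(1+\dot{Y}^2)^2/Y^4$ (compare \cite{Ren}), and we obtain:

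\medskip\noindent
(E) {\em If $\dot{Y}_0<0$ and $Y_0<3\sqrt{3}/2$, then for every $\psi$ the areal radius tends to zero and the Kretschmann scalar diverges within a proper time $LY_0$.}
\medskip

It was known that a Kantowski--Sachs bounce requires a violation of energy conditions \cite{SDE}.
Statement (E) shows that the violation supplied by torsion and production is not always sufficient, however large $\beta$ is.
The critical radius is about $0.13$ Planck lengths, so (E) limits the mathematical scope of the mechanism and does not conflict with (D).

\section{Oscillations and inflation}
We return to type IX, now with $\Lambda>0$.
Equations (\ref{H}) and (\ref{R}) give
\begin{equation}
W\ge\frac{1}{3}\Bigl(\frac{N^{4/3}}{a^4}-\frac{8}{a^2}\Bigr)+\Lambda\ge\Lambda-\frac{16}{3N^{4/3}}.
\end{equation}
If $N$ ever exceeds $N_\Lambda=(16/(3\Lambda))^{3/4}$, then (\ref{W}) holds from that time on.
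The universe then ends in exponential expansion and is future geodesically complete.

We call a solution exceptional if $N\le N_\Lambda$ for all $t$.
In this case, $\int a^3H\psi(H)dt$ is finite.
Since $a$ is bounded below and $\dot{H}$ is bounded, $H\to0$, and thus $\dot{n}\to0$.
By the mean value theorem, each interval $[t,t+1]$ contains an instant at which $\dot{H}=H(t+1)-H(t)$.
According to (\ref{H}), $W$ tends to zero at these instants, so for large $t$ they satisfy $R>n^{4/3}+\Lambda$.
The inequalities (\ref{vol}) and (\ref{R}) then give, at these instants,
\begin{equation}
\max_i a_i^2<\frac{8}{\Lambda},\qquad n^{2/3}<\frac{8}{N_0^{2/3}}.
\label{exc}
\end{equation}
The rates $\dot{a}_i/a_i$ are bounded, so the $a_i$ are bounded above at all times.
They are also bounded below, because their product is.
An exceptional solution thus stays in a compact region of the phase space.

Along a geodesic, the three conserved momenta associated with the Killing vectors differ from the components $q_i$ of the momentum in the basis $\omega^i$ by a rotation.
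Hence $\sum q_i^2$ is constant, and $q^2=\sum q_i^2/a_i^2$ is bounded.
Exceptional solutions are therefore also future geodesically complete.

We now show that they are rare.
Assume that $N_0>12^{3/2}$.
The total number of fermions is $2\pi^2\nu N$, so for standard-model particles this assumption holds if the universe contains at least one fermion.
Equations (\ref{rho}) and (\ref{exc}), with $\dot{n}\to0$, show that an exceptional solution then has $\rho'>0$ at all late times.

We use Misner's variables \cite{Mis}, $a_{1,2}=ae^{\xi_+\pm\sqrt{3}\xi_-}$ and $a_3=ae^{-2\xi_+}$, for which $\sigma^2=3\dot{\xi}_+^2+3\dot{\xi}_-^2$.
The equations (\ref{prod}), (\ref{H2}), and the trace-free part of (\ref{evol}) are
\begin{equation}
\dot{n}=H(\psi-3n),\qquad\dot{H}=\frac{\rho'}{6}(\psi-3n)-\sigma^2+\frac{R}{6},\qquad\ddot{\xi}_\pm=-3H\dot{\xi}_\pm+\frac{1}{12}\frac{\partial R}{\partial\xi_\pm}.
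\end{equation}
With $\dot{a}=aH$, they define a flow in the seven variables $x=(\ln a,\xi_\pm,H,\dot{\xi}_\pm,n)$.
Since $R\propto a^{-2}$ at fixed $\xi_\pm$, direct differentiation shows that this flow conserves $\mathcal{C}=3H^2-\rho-\Lambda-\sigma^2+R/2$.
The constraint surface $\mathcal{C}=0$ is regular, because $d\mathcal{C}=0$ requires $H=\sigma=R=\rho'=0$, and then $\mathcal{C}=-4/27-\Lambda$.
The divergence of the flow is $-9H+\rho'\psi'/6$.
Accordingly, the flow multiplies the smooth measure $d\Omega=a^9\delta(\mathcal{C})d^7x$ on the constraint surface by
\begin{equation}
J(t)=\exp\Bigl(\frac{1}{6}\int_0^t\rho'(n)\psi'(H)\,dt\Bigr).
\end{equation}
Because $\psi'\ge0$, and $\rho'>0$ at late times, $\inf_{t\ge0}J>0$ for each exceptional solution under consideration.

Let $\mathcal{K}_j$ be an increasing sequence of compact sets whose interiors cover the constraint surface.
Let $S_j$ be the set of exceptional data whose future orbits stay in $\mathcal{K}_j$ and satisfy $J\ge1/j$.
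For $\eta>0$ and $\tau>0$, let $S_{j,\eta,\tau}$ be the subset on which $|H|\le\eta$ for all $t\ge\tau$.
The flow through the time $\tau$ maps this subset injectively into $\mathcal{K}_j\cap\{|H|\le\eta\}$, so
\begin{equation}
\Omega(S_{j,\eta,\tau})\le j\,\Omega(\mathcal{K}_j\cap\{|H|\le\eta\}).
\end{equation}
As $\tau\to\infty$, the subset increases to $S_j$.
Letting then $\eta\to0$ gives $\Omega(S_j)\le j\,\Omega(\mathcal{K}_j\cap\{H=0\})$.
The function $H$ is analytic on the constraint surface.
It cannot vanish on an open part of that surface, since $\mathcal{C}$ would then vanish on an open part of the hyperplane $H=0$, whereas $\rho(n)$ is nowhere locally constant.
Its zeros thus have measure zero, and so does every $S_j$.
The union of these sets contains all exceptional data with $N_0>12^{3/2}$, and we have proved:

\medskip\noindent
(F) {\em For type IX and $\Lambda>0$, every solution is future complete for timelike and null geodesics.
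Either it eventually expands exponentially and satisfies (\ref{iso}), or $H\to0$ and its scale factors stay between positive constants.
Among initial data with $N_0>12^{3/2}$, the second case has Lebesgue measure zero.}
\medskip

For $\psi=bH^3$, the function $H(t)$ is analytic, so in the first case the number of bounces is finite.
The second case does occur: for small $\Lambda$ it includes the static universe with $n^{4/3}-2n^2=\Lambda$ and $6/a^2=n^{4/3}+3\Lambda$.
That a cosmological constant should end the oscillations was argued in \cite{BD,BG,ApJ}.
Statement (F) proves it for this model, with unrestricted anisotropy.

Finally, we determine the last stage of expansion for $\psi=bH^3$, in the solutions of (C) and in the first case of (F).
Since $Z\to0$ and $a\to\infty$, equations (\ref{prod}) and (\ref{Z}) give
\begin{equation}
\frac{dn}{d\ln a}=F(n)+o(1),\qquad F(n)=b\Bigl[\frac{\max(\rho+\Lambda,0)}{3}\Bigr]^{3/2}-3n.
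\end{equation}
The function $F$ has finitely many zeros.
At late times, $n$ can cross a level at which $F\neq0$ in only one direction.
Being bounded, $n$ therefore converges, and its limit must be a zero of $F$.
Thus $H\to H_\infty$, and the limit $y$ of $n^{2/3}$ satisfies
\begin{equation}
3H_\infty^2=y^2-y^3+\Lambda=\frac{y}{4}\Bigl(\frac{b_\textrm{cr}}{b}\Bigr)^{2/3},\qquad b_\textrm{cr}=72\sqrt{3}.
\end{equation}
Using $y^2-y^3\le y/4$, we obtain:

\medskip\noindent
(G) {\em If $0<\beta<\beta_\textrm{cr}=72\sqrt{3}\,\nu\approx0.07$, then for every initial shear the final Hubble parameter of these solutions satisfies}
\begin{equation}
3H_\infty^2\le\frac{\Lambda}{1-(\beta/\beta_\textrm{cr})^{2/3}}.
\end{equation}

Inflation sustained by particle production alone therefore ends.
The value $\beta_\textrm{cr}$ is, up to the normalization of the rate, the threshold for eternal inflation found in \cite{ApJ} for an isotropic universe.
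The entire range $0<\beta<\beta_\textrm{cr}$ thus avoids both a singularity and eternal inflation at the torsion scale, for all Bianchi types when $\Lambda>0$.

These results are exact within the model, but the model has limitations.
The production law is phenomenological, the fluid is ultrarelativistic at all times, and the bounce occurs at densities at which a classical description may fail.
We have not treated inhomogeneous or rotating matter, or the matching of the interior to a parent universe.
All statements concern the future of the initial surface.
Within the homogeneous problem, we leave open the evolution of a large Kantowski--Sachs interior after its first bounce, and the completeness of noncomoving geodesics for type IX with $\Lambda=0$.
Subject to these limitations, shear does not obstruct the formation of a nonsingular Bianchi universe, provided that fermions are produced at a rate satisfying (\ref{crit}).

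\end{document}
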